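\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Dense Associative Memory with biased patterns:\\ sharp storage capacity and an optimal Hebbian rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the bias $b$ of the stored patterns affects the capacity of associative memories with $P$-body interactions, $P\ge3$. A recent replica symmetric study concluded that the bias lowers the capacity by a factor $(1-b^2)^P$. We prove that, as $|b|\to1$ and for a sufficiently strong activity constraint, the capacity of that network is asymptotic to $2(1-b^2)^{P-2}/|\log(1-b^2)|$, in units of $\binom{N-1}{P-1}$. This loss can be avoided. If the neurons are centered as well as the patterns, the Hebbian capacity diverges as $2/[(1-b^2)|\log(1-b^2)|]$. Below it, every pattern has an invariant neighborhood and an extensive energy barrier. We then prove that no network of order $P$, whatever its learning rule, has an asymptotically larger capacity for one-step stability, even if a small fraction of errors is allowed. This follows from a lower bound on the number of errors that holds for every $b$ and for arbitrary polynomial local fields. The same method gives the optimal capacity at every fixed bias. No replica ansatz is used.
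\end{abstract}

\section{Introduction}

An associative memory stores binary patterns as stable states of $N$ interacting neurons \cite{Hopfield}. With pairwise couplings, the number of patterns that can be stored is linear in $N$. Interactions among $P$ neurons raise it to order $N^{P-1}$ \cite{Baldi,Gardner87,Newman,Krotov}.

For pairwise networks, the effect of a bias in the patterns is classical. Amit, Gutfreund and Sompolinsky \cite{AGS} centered the patterns in the Hebbian rule and constrained the mean activity. Gardner \cite{Gardner88} found that the optimal capacity grows with the bias, and diverges as $1/(2f\log(1/f))$ when the fraction $f$ of active neurons tends to zero. Tsodyks and Feigel'man \cite{TF} found that a Hebbian rule with suitably coded neurons and a threshold reaches this value. The perceptron with errors was treated by Gardner and Derrida \cite{GD}. These are replica and mean-field calculations. Rigorous counterparts for the Gaussian perceptron are due to Stojnic \cite{Stojnic}.

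Less is known for dense networks. Albanese, Alessandrelli and Carella \cite{AAC} extended the model of \cite{AGS} to $P$-body couplings. From a signal-to-noise estimate and a Replica Symmetric (RS) computation, they concluded that the bias multiplies the capacity by $(1-b^2)^P$. Sakurai, Shimokawa, Iwata and Mimura \cite{Sakurai} gave a signal-to-noise analysis of the error-free capacity for the energy of \cite{Krotov} with centered biased variables, in which the cross-talk acquires a bias dependent mean. L\"owe and Vermet \cite{LV} proved capacity lower bounds for higher-order Amari and Willshaw models with about $\log N$ active neurons. These works concern particular learning rules, and they leave open the best capacity that a dense network can reach at a given bias.

\medskip
In this work we find that capacity, and the exact position of two Hebbian rules relative to it. With $\alpha$ the number of patterns divided by $\binom{N-1}{P-1}$, the critical loads as $N\to\infty$ and then $|b|\to1$ are as follows.
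\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
network & critical load & \\ \hline
that of \cite{AAC}, strong constraint & $2(1-b^2)^{P-2}/|\log(1-b^2)|$ & Corollary \ref{cor}\\
Hebbian, centered neurons & $2(1-b^2)^{-1}/|\log(1-b^2)|$ & Theorem \ref{thm:hebb}\\
best network of order $P$ & $2(1-b^2)^{-1}/|\log(1-b^2)|$ & Theorem \ref{thm:opt}
\end{tabular}
\end{center}
The first two lines refer to stable states near the patterns. The third refers to stability under one update, a criterion for which the centered rule has the same critical load. Theorem \ref{thm:opt} also gives the optimal capacity for every fixed $b$.

The third line does not follow from the perceptron results. A polynomial of independent bits can be far from Gaussian, and the number of errors is neither convex nor continuous in the couplings. We show that every polynomial splits into a part of negligible complexity and a part that behaves as an independent Gaussian. For this we adapt regularity lemmas \cite{FK,DSTW}, the central limit approach of De and Servedio \cite{DS}, and the universality argument of Montanari and Saeed \cite{MS}. Conditioning on a low-dimensional non-Gaussian component was used for quadratic random features in \cite{Wen}.

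\medskip
Section \ref{sec:model} defines the networks, and Section \ref{sec:snr} gives their signal-to-noise analysis. Section \ref{sec:opt} treats arbitrary learning rules, and Section \ref{sec:hebb} treats Hebbian retrieval. The technical lemmas are proved in the appendices.

\section{Generalities}\label{sec:model}

Fix $P\ge3$ and put $d=P-1$. The entries $\xi_i^\mu\in\{-1,+1\}$, $i\le N$, $\mu\le K$, are independent with mean $b$. Reversing all spins if needed, we take $b\in(-1,0]$. An entry is \emph{active} if it equals $+1$, which has probability $f=(1+b)/2$. Thus $1-b^2=4f(1-f)$. Let
\[
\eta(x)=\frac{x-b}{\sqrt{1-b^2}},\qquad \eta_+=\eta(1)=\sqrt{\frac{1-f}f},\qquad \eta_-=\eta(-1)=-\sqrt{\frac f{1-f}},
\]
and write $\eta_i^\mu=\eta(\xi_i^\mu)$, $\Delta=\eta_+-\eta_-$ and $\eta_I=\prod_{i\in I}\eta_i$. We work in the high storage regime
\[
\frac KD\to\alpha\in(0,\infty),\qquad D=\binom{N-1}{d},
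\]
so that the load $K/N^{P-1}$ of \cite{AAC} tends to $\gamma=\alpha/d!$. The limit $N\to\infty$ is always taken first. We denote by $Z$ a standard Gaussian variable and by $\Phi$ its distribution function, and set
\[
\lambda=\sqrt{2\log(1/f)},\qquad \alpha_*=\frac1{f\lambda^2}\sim\frac{2}{(1-b^2)|\log(1-b^2)|}\quad(f\to0).
\]

\paragraph{General networks.} A \emph{network of order $P$} is a family of local fields $h_i$, each a polynomial of degree at most $d$ in $(\sigma_j)_{j\ne i}$. The update is $\sigma_i\mapsto\sign h_i(\sigma)$, with $\sign0=-1$. The coefficients may depend on the patterns in any way and need not be symmetric. Every Hamiltonian of degree at most $P$ defines such a network through its single-flip energy differences. We count errors per active entry:
\[
\mathrm{err}(h)=\frac{\#\{(i,\mu):\sign h_i(\xi^\mu)\ne\xi_i^\mu\}}{fNK},\qquad e_N=\E\min_h\mathrm{err}(h).
\]
The mean Mattis magnetization after one update from a pattern is $1-2f\,\mathrm{err}(h)$. A network that is always silent has expected error $1$.

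\paragraph{Hebbian networks.} For $a\in\{0,b\}$, code the neurons by $\hat\sigma_i=(\sigma_i-a)/\sqrt{1-b^2}$. With a threshold $\theta\in\R$ and a constraint strength $\hat g\ge0$, both bounded in $N$, define
\begin{equation}\label{eq:H}
H_{\theta,\hat g}(\sigma)=-\frac1D\sum_{\mu}\sum_{|I|=P}\eta_I^\mu\hat\sigma_I+\theta\sum_i\eta(\sigma_i)+\frac{\hat g}{2N}\Big(\sum_i\eta(\sigma_i)\Big)^2 .
\end{equation}
We call $a=b$ the \emph{centered} network. The Hamiltonian of \cite{AAC} is
\begin{equation}\label{eq:AAC}
-\frac1{N^{P-1}}\sum_\mu\sum_{|I|=P}\eta_I^\mu\sigma_I+\frac{gN}2\Big(\frac1N\sum_i\sigma_i-b\Big)^2 .
\end{equation}
It is a positive multiple of \eqref{eq:H} with $a=0$, $\theta=0$ and $\hat g=(d!+o(1))\,g\,(1-b^2)^{1-P/2}$.

Switching $\sigma_i$ from $-1$ to $+1$ lowers \eqref{eq:H} by $\Delta h_i(\sigma)$, where
\begin{equation}\label{eq:field}
h_i(\sigma)=F_i(\sigma)-\theta-\frac{\hat g}N\sum_j\eta(\sigma_j)+O\Big(\frac{\hat g\Delta}{N}\Big),\qquad
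F_i(\sigma)=\frac1D\sum_\mu\eta_i^\mu\sum_{|I|=d,\ i\notin I}\eta^\mu_I\hat\sigma_I .
\end{equation}
The coding will enter only through
\[
v=\E(\hat\xi_i^\mu)^2=\begin{cases}1,&a=b,\\ (1-b^2)^{-1},&a=0.\end{cases}
\]
We often use hypercontractivity \cite{OD}: a polynomial $p$ of bounded degree in independent biased bits satisfies $\|p\|_4\le C\|p\|_2$, with $C$ depending only on $f$ and the degree.

\section{Signal-to-noise analysis}\label{sec:snr}

\begin{proposition}\label{prop:snr}
For every $b$ and $\alpha$, the empirical law of the pairs $(\xi_i^1,F_i(\xi^1))$ converges in probability to the law of
\[
(\xi,\ \eta(\xi)+\varsigma Z),\qquad\varsigma^2=\alpha v^{d},
\]
where $\xi$ is a pattern entry independent of $Z$. For an independent pattern that is not stored, the same holds without the term $\eta(\xi)$.
\end{proposition}

\begin{proof}
For a bounded sequence $(t_j)$ we have $D^{-1}\sum_{|I|=d,\,i\notin I}t_I=(N^{-1}\sum_jt_j)^d+O(1/N)$. Since $\E\,\eta^1_j\hat\xi^1_j=1$, the term $\mu=1$ of $F_i(\xi^1)$ tends to $\eta_i^1$.

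Given $\xi^1$, the other terms are independent, identically distributed and centered. Their sum has variance $(K-1)D^{-2}\sum_I(\hat\xi^1_I)^2\to\alpha v^d$. For two sites $i\ne j$, the covariance of the sums is $O(KD^{-2}N^{d-1})=O(1/N)$. Hypercontractivity gives Lyapunov's condition, so the two sums converge jointly to independent Gaussians. By exchangeability of the sites and Chebyshev's inequality, the empirical law converges. For a pattern that is not stored, only the first term is missing.
\end{proof}

At a pattern, the constraint term in \eqref{eq:field} tends to zero. Therefore
\begin{equation}\label{eq:err}
\E\,\mathrm{err}(h)\to\Phi\Big(\frac{\theta-\eta_+}{\varsigma}\Big)+\frac{1-f}f\,\Phi\Big(\frac{\eta_--\theta}\varsigma\Big).
\end{equation}
So, \emph{for every bias, centering the neurons multiplies the load sustainable at a given error by exactly $(1-b^2)^{-(P-1)}$}.

Now let $f\to0$ and write $\alpha=Av^{-d}\alpha_*$, so that $\varsigma=\sqrt A/(\lambda\sqrt f)$. Recall that $\Phi(-t\lambda)=f^{t^2+o(1)}$ for $t>0$. If $\sqrt A\le1-2\delta$ and $\theta=(1-\delta)/\sqrt f$, then \eqref{eq:err} tends to zero. If $A>1$, it stays away from zero for every $\theta$. The critical load is thus $v^{-d}\alpha_*$.

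With $\theta=0$, the same computation gives the smaller critical load $(1-b^2)^P/(4\lambda^2)$. Up to the logarithm, this is the estimate of \cite{AAC}. It takes no account of the activity constraint, which acts as a threshold once the state has moved away from the pattern. We return to this in Section \ref{sec:hebb}.

\section{Gaussian comparison technique}\label{sec:opt}

Let $y=\pm1$ be independent of $Z$, with $\Prob(y=1)=f$, and write $x_-=\max(-x,0)$. Define
\[
\frac1{\alpha_G}=\min_{s\in\R}\E\,\big(y(s+Z)\big)_-^2,\qquad
\Psi(c)=\inf_{s\in\R}\E\min\Big\{1,\ c\,\big(y(s+Z)\big)_-^2\Big\}.
\]
These are the expressions of Gardner \cite{Gardner88} and Gardner--Derrida \cite{GD} for the simple perceptron, written for biased outputs.

\begin{theorem}\label{thm:opt}
Let $P\ge3$.
\begin{enumerate}
\item[(i)] For every $b$ and $\alpha$,
\begin{equation}\label{eq:GD}
\liminf_{N\to\infty}e_N\ \ge\ \frac1f\,\sup_{c>0}\Big\{\Psi(c)-\frac c\alpha\Big\}.
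\end{equation}
The right side is positive if $\alpha>\alpha_G$. If $\alpha<\alpha_G$, then $e_N\to0$.
\item[(ii)] Fix $A>0$ and let $\alpha=A\alpha_*$. As $f\to0$, both $\liminf_Ne_N$ and $\limsup_Ne_N$ tend to
\[
\max\{0,\ 1-1/A\}.
\]
This value is approached by the centered Hebbian network, storing only part of the patterns if $A\ge1$. Moreover $\alpha_G\sim\alpha_*$.
\end{enumerate}
\end{theorem}

\paragraph{Reduction to one neuron.} The minimization in $e_N$ decouples over the neurons. Fix $i$, and put $n=N-1$, $y^\mu=\xi_i^\mu$ and $X^\mu=(\xi_j^\mu)_{j\ne i}$. Let $\mathcal P_d$ be the space of polynomials of degree at most $d$ on $\{-1,1\}^n$, with the $L^2$ norm $\|\cdot\|$ of the pattern law. Then
\begin{equation}\label{eq:one}
fe_N=\E\min_{p\in\mathcal P_d}\frac1K\#\{\mu:\sign p(X^\mu)\ne y^\mu\}.
\end{equation}
The monomials $\eta_I$ are orthonormal. Those with $|I|=d$ span a space $\mathcal H$, which we identify with $\R^D$. Symmetrization and the contraction principle \cite{Ver} give
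\begin{equation}\label{eq:L1}
\E\sup_{w\in\mathcal H,\ \|w\|\le1}\frac1K\sum_\mu|w(X^\mu)|\le1+2\sqrt{D/K}.
\end{equation}
The same bound holds with $w(X^\mu)$ replaced by $\ip w{G^\mu}$, where the $G^\mu$ are independent standard Gaussian vectors in $\R^D$, independent of the patterns.

\paragraph{Normal form.} For $w\in\mathcal H$ and $1\le l\le d-1$, let $W^{(l)}$ be the matrix with rows indexed by the $(d-l)$-sets $U$ and columns by the $l$-sets $Q$. Its entry is $w_{U\cup Q}$ if $U\cap Q=\emptyset$, and $0$ otherwise. We call $w$ \emph{$\tau$-flat} if all these matrices have operator norm at most $\tau$.

A \emph{background} consists of:
\begin{itemize}
\item a decision tree on the coordinates of $X$;
\item a subspace $V\subset\mathcal P_d$ containing every monomial that has degree less than $d$ or involves a coordinate queried in the tree;
\item for each leaf $\ell$, a number $\Omega_\ell\in[0,1]$ and the restriction $S_\ell$ to $\ell$ of an element of $V$, with norm at most $1$ conditionally on $\ell$.
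\end{itemize}
These define functions $S(X)$ and $\Omega(X)$. Note that $V^\perp\subset\mathcal H$.

In this section and Appendix \ref{app:A}, constants may depend on $f$, $P$ and $\alpha$. We write $o_\tau(1)$ for a quantity that vanishes as $n\to\infty$ and then $\tau\to0$, uniformly in the polynomials and backgrounds involved.

\begin{lemma}\label{lem:normal}
For each $\tau\in(0,1)$ and large $n$, there is a deterministic family $\mathcal B$ of $e^{o(D)}$ backgrounds with the following properties.
\begin{enumerate}
\item[(a)] For every $p\in\mathcal P_d$ there are a background in $\mathcal B$, a $\tau$-flat unit vector $w\in V^\perp$, a polynomial $r\in\mathcal H$ with $\|r\|\le\tau$, and a function $\tilde p$ with $\sign\tilde p=\sign p$, such that everywhere
\[
|\tilde p-S-\Omega w|\le|r|+\tau .
\]
\item[(b)] For each fixed small $\rho>0$, every background in $\mathcal B$ satisfies $\Prob(|S|+\Omega\le\rho)\le C\rho^{1/(2d)}+o_\tau(1)$.
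\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:univ}
Fix a Lipschitz function $\psi:\R\to[0,1]$. Given a background and a nonempty set $\mathcal W$ of $\tau$-flat elements of $V^\perp$ of norm at most $1$, let
\[
m=\inf_{w\in\mathcal W}\frac1K\sum_\mu\psi\big(y^\mu[S(X^\mu)+\Omega(X^\mu)w(X^\mu)]\big).
\]
Let $m^G$ be the same quantity with $\ip w{G^\mu}$ in place of $w(X^\mu)$. Then $|\E m-\E m^G|=o_\tau(1)$.
\end{lemma}

Both lemmas are proved in Appendix \ref{app:A}. We also need Gordon's min--max theorem \cite{Gordon}, in the following form. Let a matrix $G$, vectors $z,z'$ and a scalar $Z$ have independent standard Gaussian entries. For any set $\mathcal X$ of triples $(w,x,t)$ with $|w|=1$, and any $t_0\in\R$,
\begin{equation}\label{eq:gordon}
\Prob\Big(\inf_{\mathcal X}\{|Gw-x|-t\}+Z\ge t_0\Big)\ \ge\ \Prob\Big(\inf_{\mathcal X}\{|z-x|+\ip{z'}w-t\}\ge t_0\Big).
\end{equation}
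This is the comparison of the processes $\ip u{Gw}+Z$ and $\ip uz+\ip{z'}w$, maximized over unit vectors $u$. Its use for perceptrons follows \cite{Stojnic}.

\paragraph{Lower bound on the error.} Fix $c,\kappa>0$ and take $\psi(x)=\min\{1,x_-/\kappa\}$. Then $\psi(y^\mu\tilde p(X^\mu))$ is at most the indicator of an error. For $B\in\mathcal B$, let $m_B$ be as in Lemma \ref{lem:univ}, with $\mathcal W$ the set of all $\tau$-flat unit vectors of $V^\perp$. By \eqref{eq:one}, \eqref{eq:L1} and Lemma \ref{lem:normal}(a),
\[
fe_N\ge\E\min_{B\in\mathcal B}m_B-C\tau/\kappa .
\]
Changing one pattern changes $m_B$ by at most $1/K$, and $\log|\mathcal B|=o(K)$. McDiarmid's inequality and a union bound therefore let us exchange $\E$ and $\min_B$, at a cost $o(1)$. Lemma \ref{lem:univ} then gives
\begin{equation}\label{eq:step1}
fe_N\ge\min_{B\in\mathcal B}\E m_B^G-o_\tau(1).
\end{equation}

Fix $B$ and condition on the patterns. Put
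\[
\psi_\mu(x)=\psi\big(y^\mu[S(X^\mu)+\Omega(X^\mu)x]\big),\qquad L_\mu(t)=\min_x\{\psi_\mu(x)+c(x-t)^2\}\in[0,1],
\]
and $\bar L=K^{-1}\sum_\mu\E_ZL_\mu(Z)$. For $\zeta>0$, let $\mathcal A$ be the set of $x\in\R^K$ with $K^{-1}\sum_\mu\psi_\mu(x_\mu)\le\bar L-c/\alpha-\zeta$. By Hoeffding's inequality, with probability tending to one every $x\in\mathcal A$ satisfies
\[
c\,|z-x|^2\ge\sum_\mu L_\mu(z_\mu)-\sum_\mu\psi_\mu(x_\mu)\ge K(c/\alpha+\zeta/2).
\]
On the other hand, $z'\in\R^D$ has $|z'|^2=(1+o(1))K/\alpha$. Apply \eqref{eq:gordon} to the matrix with rows $G^\mu$, with $x\in\mathcal A$, $t=0$, and $t_0$ a small multiple of $\sqrt K$. It shows that, with probability tending to one, no unit vector $w$ has $Gw\in\mathcal A$. As $\zeta$ is arbitrary,
\begin{equation}\label{eq:step2}
\E m_B^G\ge\E\Lambda_\kappa(S,\Omega)-\frac c\alpha-o(1),\qquad
\Lambda_\kappa(S,\Omega)=\E_{y,Z}\min_x\big\{\psi(y[S+\Omega x])+c(x-Z)^2\big\},
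\end{equation}
uniformly in $B$.

We claim that, for each $\rho>0$,
\begin{equation}\label{eq:step3}
\liminf_{\kappa\to0}\ \inf_{|S|+\Omega\ge\rho}\Lambda_\kappa(S,\Omega)\ge\Psi(c).
\end{equation}
Since $\psi=1$ on $(-\infty,-\kappa]$, for $\Omega>0$ the inner minimum is at least
\[
\min\Big\{1,\ c\,\big(y(S/\Omega+Z)+\kappa/\Omega\big)_-^2\Big\}.
\]
Take a sequence with $\kappa\to0$ along which $S/\Omega$ converges in $[-\infty,\infty]$. If the limit is finite, then $\Omega$ is bounded below, and the expectation of this bound has a limit at least $\Psi(c)$. If the limit is infinite, which includes the case $\Omega=0$, then eventually $|S|\ge\rho/2$. The inner minimum then tends to $1$ whenever $yS<0$, an event of probability at least $f$. Finally $f\ge\Psi(c)$, as one sees by letting $s\to-\infty$ in the definition of $\Psi$. This proves \eqref{eq:step3}.

Combine \eqref{eq:step1}--\eqref{eq:step3} with Lemma \ref{lem:normal}(b), and let $n\to\infty$, $\tau\to0$, $\kappa\to0$ and $\rho\to0$, in this order. The result is \eqref{eq:GD}. Fatou's lemma, applied along near-minimizers $s$, gives $\liminf_{c\to0}\Psi(c)/c\ge1/\alpha_G$. So the bound is positive when $\alpha>\alpha_G$.

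\paragraph{Storage below $\alpha_G$.} If $\alpha<\alpha_G$, there are $s\in\R$ and $\kappa>0$ with $\alpha\,\E(\kappa-ys-Z)_+^2<1$. By the minimax theorem, some $w$ with $\|w\|\le1$ satisfies
\begin{equation}\label{eq:feas}
y^\mu(s+\ip w{G^\mu})\ge\kappa\quad\text{for all }\mu
\end{equation}
if and only if
\[
\Big|\sum_\mu u_\mu y^\mu G^\mu\Big|-\sum_\mu u_\mu(\kappa-y^\mu s)\ge0\quad\text{for all unit vectors }u\ge0 .
\]
Apply \eqref{eq:gordon} to the matrix with columns $y^\mu G^\mu$, with $x=0$. Now $z\in\R^D$ and $z'\in\R^K$, and the infimum on the right is at least
\[
|z|-\Big(\sum_\mu(\kappa-y^\mu s-z'_\mu)_+^2\Big)^{1/2}.
\]
With probability tending to one, this exceeds a positive multiple of $\sqrt K$. Hence \eqref{eq:feas} has a solution.

Rotate this solution and all the $G^\mu$ by an independent uniform orthogonal matrix. The law of the $G^\mu$ is unchanged, and the direction of the solution becomes uniform. It is then $\tau$-flat with probability tending to one, by Step 2 of Appendix \ref{app:A}. Now use Lemma \ref{lem:univ} with the trivial tree, $V=\mathcal P_{d-1}$, $(S,\Omega)=(s,1)/(1+|s|)$, and $\mathcal W$ the set of all $\tau$-flat vectors of norm at most $1$. Take $\psi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\kappa/(1+|s|),\infty)$. We get $fe_N\le\E m\le\E m^G+o_\tau(1)=o_\tau(1)$, which completes the proof of (i).

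\paragraph{Strong bias limit.} Fix $\delta\in(0,1/4)$ and take $c=(1-2\delta)^{-2}\lambda^{-2}$. If $s\le-(1-\delta)\lambda$, the event $\{y=1,\ Z\le\delta\lambda\}$ contributes $f(1-o(1))$ to the expectation defining $\Psi(c)$. Otherwise, the event $\{y=-1,\ Z\ge(1-\delta)\lambda+1\}$ contributes at least $f^{(1-\delta)^2+o(1)}$, which exceeds $f$. So $\Psi(c)\ge f(1-o(1))$, and \eqref{eq:GD} yields
\[
\liminf_Ne_N\ge1-\frac1{A(1-2\delta)^2}-o(1)\qquad(f\to0).
\]

Conversely, store the first $\min\{K,\lfloor(1-2\delta)^2\alpha_*D\rfloor\}$ patterns in the centered network, with $\theta=(1-\delta)/\sqrt f$. By Section \ref{sec:snr}, their error tends to zero with $f$. By Proposition \ref{prop:snr}, the error of any other pattern is at most $1+\Phi(-\theta/\varsigma)/f=1+o(1)$. Hence
\[
\limsup_Ne_N\le\max\{0,\ 1-(1-2\delta)^2/A\}+o(1).
\]
Letting $\delta\to0$ gives the stated limit. Together with (i), it implies $\alpha_G\le(1+o(1))\alpha_*$. The choice $s=-\lambda$ gives $1/\alpha_G\le f(1+\lambda^2)+e^{-\lambda^2/2}=f(2+\lambda^2)$, which is the reverse inequality. This proves Theorem \ref{thm:opt}. \qed

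\section{Retrieval in the Hebbian networks}\label{sec:hebb}

Stability under one update does not by itself give a lasting memory. We now show that the critical load of Section \ref{sec:snr} also governs the later dynamics, and the existence of energy barriers in the sense of Newman \cite{Newman}. Write $\alpha=Av^{-d}\alpha_*$ and $R=\lfloor\varepsilon fN\rfloor$. Let $\mathcal U^\mu$ be the Hamming ball of radius $R$ around $\xi^\mu$. Its \emph{boundary} is the set of configurations at distance exactly $R$.

\begin{theorem}\label{thm:hebb}
Let $P\ge3$, $a\in\{0,b\}$ and $\delta\in(0,1/4)$. For every sufficiently small $\varepsilon>0$ there is $f_0=f_0(P,\delta,\varepsilon)>0$ such that, for $f<f_0$, each of the following holds with probability tending to one.
\begin{enumerate}
\item[(i)] Let $\sqrt A\le1-2\delta$, $\theta=(1-\delta)/\sqrt f$ and $\hat g=0$. For all $\mu$ and all $\sigma\in\mathcal U^\mu$, fewer than $R/2$ sites have $\xi_i^\mu h_i(\sigma)<\delta/(2\sqrt f)$. On the boundary of $\mathcal U^\mu$, the energy exceeds that of $\xi^\mu$ by at least $\delta\varepsilon N/3$.
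\item[(ii)] Let $\sqrt A\le1-2\delta$, $\theta=0$ and $\hat g\ge6/(\delta\varepsilon f)$. For all $\mu$, the energy on the boundary of $\mathcal U^\mu$ exceeds that of $\xi^\mu$ by at least $\delta\varepsilon N/5$.
\item[(iii)] Let $\sqrt A\ge1+2\delta$, with $\theta$ and $\hat g$ arbitrary. Then $\mathcal U^1$ contains no local minimum of the energy.
\end{enumerate}
\end{theorem}

In case (i), the synchronous zero-temperature dynamics never leaves $\mathcal U^\mu$. At inverse temperature $\beta$, each site with margin $\delta/(2\sqrt f)$ is updated wrongly with probability at most $e^{-\beta\delta/\sqrt f}$. If this is at most $\varepsilon f/4$, Chernoff's bound shows that the exit time is exponentially large in $N$. In cases (i) and (ii), every $\mathcal U^\mu$ contains a local minimum.

The proof rests on two uniform estimates, established in Appendix \ref{app:B}.

\begin{lemma}\label{lem:unif}
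Let $f\le\varepsilon\le1/2$. With probability tending to one, the following hold for all $\mu$ and all sets $T$ of at most $R$ sites.
\begin{enumerate}
\item[(a)] For every $\sigma\in\mathcal U^\mu$, with $C_P$ depending only on $P$,
\[
\sum_{i\in T}|F_i(\sigma)-F_i(\xi^\mu)|\le C_P(1+\sqrt A)\sqrt\varepsilon\,\frac R{\sqrt f}.
\]
\item[(b)] If all sites of $T$ are inactive in $\xi^\mu$, then
\[
\Big|\sum_{i\in T}\big(F_i(\xi^\mu)-\eta_i^\mu\big)\Big|\le\sqrt{\frac{A(1+d\varepsilon)}f}\,\Big(|T|+\frac{fN}{\sqrt{\log(1/f)}}\Big)+o(N).
\]
If all are active, the same bound holds without the term $|T|$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:hebb}]
(i) Let $R/2\le|T|\le R$, and split $T$ into its active part $T_+$ and its inactive part $T_-$. For $\sigma\in\mathcal U^\mu$, Lemma \ref{lem:unif} gives
\[
\sqrt f\sum_{i\in T}\xi_i^\mu h_i(\sigma)\ge|T_+|\big(\sqrt{1-f}-1+\delta\big)+|T_-|\big(1-\delta-(1-2\delta)\sqrt{1+d\varepsilon}\big)-C_P'\Big(\sqrt\varepsilon+\frac1{\varepsilon\lambda}\Big)R .
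\]
Choosing $\varepsilon$ and then $f$ small, we obtain
\begin{equation}\label{eq:key}
\sum_{i\in T}\xi_i^\mu h_i(\sigma)\ge\frac{\delta|T|}{2\sqrt f}.
\end{equation}
This proves the first assertion.

For the second, let $\sigma$ differ from $\xi^\mu$ on a set $T$ of size $R$. Since $H_{\theta,0}$ is multilinear,
\[
H_{\theta,0}(\sigma)-H_{\theta,0}(\xi^\mu)=\Delta\int_0^1\sum_{i\in T}\xi_i^\mu h_i\big((1-t)\xi^\mu+t\sigma\big)\,dt .
\]
By multilinearity again, the integrand is an average of left sides of \eqref{eq:key} over configurations in $\mathcal U^\mu$. As $\Delta\ge1/\sqrt f$, the difference is at least $\delta R/(2f)\ge\delta\varepsilon N/3$.

(ii) Keep $\theta=(1-\delta)/\sqrt f$ as an auxiliary parameter. The inequality $\hat gx^2/2\ge\theta x-\theta^2/(2\hat g)$ gives $H_{0,\hat g}\ge H_{\theta,0}-\delta\varepsilon N/12$ everywhere. At the patterns, $H_{0,\hat g}=H_{\theta,0}+o(N)$, uniformly in $\mu$. The claim follows from (i).

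(iii) Put $t=(1+\sqrt A)/2$. Then $t-1\ge\delta(1+\sqrt A)/4$, and $t/\sqrt A\le(1+\delta)/(1+2\delta)<1$. By Proposition \ref{prop:snr}, for small $f$ at least $fN$ inactive sites have $F_j(\xi^1)>t/\sqrt f$. Also, at least $fN/3$ active sites have $F_i(\xi^1)\le1/\sqrt f$.

Let $\sigma\in\mathcal U^1$. For small $\varepsilon$, Lemma \ref{lem:unif}(a) shows that fewer than $R$ sites have $|F_i(\sigma)-F_i(\xi^1)|>(t-1)/(3\sqrt f)$. Discard these sites and those where $\sigma\ne\xi^1$. Since $2R<fN/3$, there remain sites $i,j$ with
\[
\sigma_i=1,\qquad\sigma_j=-1,\qquad F_j(\sigma)-F_i(\sigma)\ge\frac{t-1}{3\sqrt f}.
\]
By \eqref{eq:field}, $h_j(\sigma)>h_i(\sigma)$ for large $N$. A local minimum would require $h_i(\sigma)\ge0\ge h_j(\sigma)$.
\end{proof}

Taking $a=0$ in parts (ii) and (iii) gives the capacity of the network of \cite{AAC}.

\begin{corollary}\label{cor}
For the Hamiltonian \eqref{eq:AAC}, put
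\[
\gamma_c=\frac{(1-b^2)^{P-1}\alpha_*}{(P-1)!}\sim\frac{2\,(1-b^2)^{P-2}}{(P-1)!\,|\log(1-b^2)|}\qquad(|b|\to1).
\]
Take $\delta,\varepsilon,f$ as in Theorem \ref{thm:hebb}. If $\gamma\le(1-2\delta)^2\gamma_c$ and $g\ge24(\delta\varepsilon)^{-1}(1-b^2)^{(P-4)/2}$, then with probability tending to one every pattern is surrounded by an extensive energy barrier. If $\gamma\ge(1+2\delta)^2\gamma_c$, then for every $g$, with probability tending to one, all but $o(K)$ patterns have no local minimum within distance $R$.
\end{corollary}

For $P\ge5$, any fixed $g>0$ meets the condition once the bias is strong enough. The exponent $P-2$ is consistent with the RS equations of \cite{AAC}. The factor $(1-b^2)^P$ appears in their noise variance after a rescaling that also multiplies the signal by $(1-b^2)^{P-1}$. The squared ratio of signal to noise is therefore of order $(1-b^2)^{P-2}/\gamma$.

\section{Conclusion}

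A bias in the patterns need not reduce the capacity of a dense associative memory. The optimal load is Gardner's value $\alpha_G$ at every order $P\ge3$, and it diverges as $|b|\to1$. In that limit, tolerating an error $e<1$ raises the optimal load only by the factor $1/(1-e)$. The centered Hebbian rule reaches the optimum with symmetric couplings, and it retrieves all patterns simultaneously. The network of \cite{AAC} falls short by the factor $(1-b^2)^{P-1}$, because its neurons are not centered.

Several questions remain. Theorem \ref{thm:opt} concerns one update from a pattern, and the networks that reach $\alpha_G$ at fixed $b$ need not be symmetric. We do not claim that \eqref{eq:GD} is an equality at fixed $b$. The thresholds of Theorem \ref{thm:hebb} are sharp only for strong bias and small $\varepsilon$. We have not computed the free energy, nor the full size of the basins of attraction.

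\appendix
\section{Normal form and Gaussian equivalence of the local fields}\label{app:A}

For $p=\sum_Ip_I\eta_I$, write $\partial_jp=\sum_{I\ni j}p_I\eta_{I\setminus j}$. Then $\sum_j\|\partial_jp\|^2\le d\|p\|^2$. Norms of restrictions to a leaf are taken conditionally on that leaf.

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Subtracting a small constant from $p$, we may assume that $p$ has no zeros, without changing $\sign p$.

\emph{Step 1: the tree.} Call a leaf \emph{good} if the restriction $p_\ell$ satisfies $\|\partial_jp_\ell\|\le\tau\|p_\ell\|$ for all $j$. We build a tree, of depth bounded independently of $n$ and $p$, whose good leaves have total probability at least $1-\tau$.

Normalize $\|p\|=1$, and query the at most $d/\tau'$ coordinates with $\|\partial_jp\|^2>\tau'$. By Jensen's inequality and hypercontractivity, summing over the other coordinates,
\[
\E\|p_\ell\|^4\le C,\qquad\E\sum_j\|\partial_jp_\ell\|^4\le C\sum_j\|\partial_jp\|^4\le Cd\tau' .
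\]
The Paley--Zygmund inequality gives $\|p_\ell\|^2\ge1/2$ with probability at least $1/(4C)$. If $\tau'$ is small enough, Markov's inequality gives $\max_j\|\partial_jp_\ell\|^2\le\tau^2/2$ outside an event of probability $1/(8C)$. So the leaf is good with probability at least $1/(8C)$. Repeating the construction $O(\log(1/\tau))$ times at the other leaves gives the tree.

\emph{Step 2: the flat part.} For unit vectors $u,u'$ indexed by $(d-l)$-sets and $l$-sets, put
\[
u\star u'=\sum_{U\cap Q=\emptyset}u_Uu'_Q\,\eta_{U\cup Q}.
\]
Then $\ip w{u\star u'}=u^\top W^{(l)}u'$ and $\|u\star u'\|^2\le2^d$. Let $\mathcal Y$ be the set of these products, for $1\le l\le d-1$ and $u,u'$ in fixed $1/4$-nets of the unit spheres. We have $\log|\mathcal Y|=O(n^{d-1})$, and $w$ is $\tau$-flat as soon as $\ip wY\le\tau/2$ for all $Y\in\mathcal Y$. In particular, by concentration on the sphere, a uniform unit vector in a subspace of $\mathcal H$ of dimension at least $D/2$ is $\tau$-flat with probability tending to one.

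Let $V_0$ be spanned by the monomials that have degree less than $d$ or involve a queried coordinate. Given $V_k$, let $w_k$ be the projection of $p$ on $V_k^\perp$. Stop if $\|w_k\|\le\tau\|w_0\|$, or if $w_k/\|w_k\|$ is $\tau$-flat. Otherwise some $Y\in\mathcal Y$ has $\ip{w_k}Y>\tau\|w_k\|/2$, and we set $V_{k+1}=V_k+\R Y$. Then
\[
\|w_{k+1}\|^2\le(1-2^{-d-2}\tau^2)\|w_k\|^2 ,
\]
so the number of steps is bounded in terms of $\tau$ and $d$. Let $V$ be the final space and $w_*$ the final projection. Note that $\dim V=O(n^{d-1})$.

Restriction to a leaf does not alter the coefficients of degree $d$ on the coordinates that are never queried. It follows that $\|w_0\|\le\|p_\ell\|$ on every leaf. It also follows that $V^\perp$ remains orthogonal to the restriction of $V$. On the leaf $\ell$, put
\[
\tilde p=p_\ell/\|p_\ell\|,\qquad S_\ell=(p_\ell-w_*)/\|p_\ell\| ,
\]
so that $\|S_\ell\|\le1$. If we stopped because $\|w_*\|\le\tau\|w_0\|$, take $\Omega=0$, $r=w_*/\|w_0\|$ (or $r=0$ if $w_0=0$), and any $\tau$-flat unit vector $w\in V^\perp$. Otherwise take $w=w_*/\|w_*\|$, $\Omega_\ell=\|w_*\|/\|p_\ell\|$ and $r=0$. In both cases $|\tilde p-S-\Omega w|\le|r|$.

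\emph{Step 3: counting.} There are polynomially many trees, and $e^{O(n^{d-1})}$ spaces $V$. Round each $\Omega_\ell$ and $S_\ell$ to a fixed $n^{-d}$-net of $[0,1]$ and of the unit ball of the restriction of $V$, respectively. There are $e^{O(n^{d-1}\log n)}=e^{o(D)}$ possible outcomes. Since $\sup|q|\le Cn^{d/2}\|q\|$ on $\mathcal P_d$, rounding changes $S+\Omega w$ by $o(1)$, uniformly. Let $\mathcal B$ consist of the rounded backgrounds that arise from some $p$. This proves (a).

\emph{Step 4: small values.} On a good leaf, $\tilde p$ has norm $1$ and influences $\|\partial_j\tilde p\|^2\le\tau^2$. If its variance is at most $\tau$, Chebyshev's inequality gives $\Prob(|\tilde p|\le1/2\mid\ell)=O(\tau)$.

Otherwise its influences are at most $\tau$ times its variance. By the invariance principle \cite[Theorem 2.1]{MOO}, its distribution function is then uniformly within $C\tau^{1/(8d)}$ of that of the same polynomial in independent standard Gaussians. By \cite{CW}, a Gaussian polynomial of degree at most $d$ and norm $1$ lies in $[-x,x]$ with probability at most $Cx^{1/d}$. Averaging over the leaves,
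\[
\Prob(|\tilde p|\le\sqrt\rho)\le C\rho^{1/(2d)}+o_\tau(1).
\]
On the event $|S|+\Omega\le\rho$ we have $|\tilde p|\le\rho(1+|w|)+|r|+\tau$. By Chebyshev's inequality, this bound is at most $\sqrt\rho$ outside an event of probability $O(\rho)+o_\tau(1)$. This proves (b).
\end{proof}

The next lemma says that a flat polynomial is nearly Gaussian and nearly independent of anything orthogonal to it in $\mathcal P_d$.

\begin{lemma}\label{lem:clt}
Let $w\in\mathcal H$ be $\tau$-flat, and let $s\in\mathcal P_d$ be orthogonal to $w$, with $\|w\|,\|s\|\le M$. Then
\[
\big|\E e^{\mathrm i(w+s)}-e^{-\|w\|^2/2}\,\E e^{\mathrm is}\big|\le C_M\tau .
\]
\end{lemma}

\begin{proof}
For $t\in[0,1]$, put $q=tw+s$ and $\Gamma=\sum_j\partial_jw\,\partial_jq$. By homogeneity, $w=d^{-1}\sum_j\eta_j\partial_jw$. Expanding $e^{\mathrm iq}$ in the bounded variable $\eta_j$ gives
\[
\E[\eta_j\,\partial_jw\,e^{\mathrm iq}]=\mathrm i\,\E[\partial_jw\,\partial_jq\,e^{\mathrm iq}]+O\big(\E|\partial_jw|(\partial_jq)^2\big).
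\]
Now $\|\partial_jw\|\le\tau$, because it is the norm of a column of $W^{(1)}$. By Cauchy--Schwarz and hypercontractivity, the remainders sum to $O(\tau\|q\|^2)$. Thus
\[
\E[we^{\mathrm iq}]=\frac{\mathrm i}d\,\E[\Gamma e^{\mathrm iq}]+O_M(\tau),\qquad\E\Gamma=d\ip wq=dt\|w\|^2 .
\]

To bound the variance of $\Gamma$, use $\eta_j^2=1+m_3\eta_j$, where $m_3=\E\eta_j^3$. This gives
\[
\Gamma=\sum_{U_1,U_2,E}m_3^{|E|}\,\eta_{U_1\cup U_2\cup E}\sum_Q|Q|\,w_{U_1\cup E\cup Q}\;q_{U_2\cup E\cup Q},
\]
where the four sets are pairwise disjoint. The terms with $|Q|=d$ are constant, because $q$ has degree at most $d$. For the others, fix $U_2$, $E$ and $l=|Q|\in\{1,\dots,d-1\}$. As $U_1$ varies, the inner sums are distinct coordinates of $l\,W^{(l)}x$. Here $x_Q=q_{U_2\cup E\cup Q}$ for $Q$ disjoint from $U_2\cup E$, and $x_Q=0$ otherwise. Their squares therefore sum to at most $d^2\tau^2|x|^2$. Summing $|x|^2$ over $U_2$, $E$ and $l$ gives at most $3^d\|q\|^2$. Each monomial arises from at most $3^{2d}$ triples $(U_1,U_2,E)$. Hence $\operatorname{Var}\Gamma\le C\tau^2\|q\|^2$.

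So $\chi(t)=\E e^{\mathrm i(tw+s)}$ satisfies $\chi'=-t\|w\|^2\chi+O_M(\tau)$. Integrating from $0$ to $1$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:univ}]
Take an $\omega$-net $\mathcal N\subset\mathcal W$ of size at most $(3/\omega)^D$. By \eqref{eq:L1}, restricting the infima to $\mathcal N$ changes both expectations by $O(\omega)$. Next replace each minimum by
\[
-\frac1{\beta K}\log\sum_{w\in\mathcal N}\exp\Big(-\beta\sum_\mu\psi_\mu[w]\Big),
\]
where $\psi_\mu[w]$ is the $\mu$-th summand. This costs $O(\beta^{-1}\log(3/\omega))$. It suffices to compare the two expressions for fixed $\omega$ and $\beta$.

Replace $w(X^\mu)$ by $\ip w{G^\mu}$ for one $\mu$ at a time. One replacement changes the expectation by $(\beta K)^{-1}$ times the change in $\E\log\langle e^{-\beta\psi_\mu[w]}\rangle$. Here $\langle\cdot\rangle$ is a probability measure on $\mathcal N$ that is independent of $(X^\mu,y^\mu,G^\mu)$. Approximate the logarithm uniformly on $[e^{-\beta},1]$ by a polynomial. It remains to show that, for fixed $k$ and uniformly in $w^1,\dots,w^k\in\mathcal W$, the replacement changes
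\[
\E\prod_{j\le k}e^{-\beta\psi_\mu[w^j]}
\]
by $o_\tau(1)$.

Condition on $y^\mu$ and on the leaf, so that $\Omega$ is constant. The product is then a bounded Lipschitz function of $(S_\ell,w^1,\dots,w^k)$, with uniform constants. Every fixed linear combination of the $w^j$ is $O(\tau)$-flat and orthogonal to $S_\ell$. By Lemma \ref{lem:clt}, the characteristic function of this vector is within $O(\tau)$, locally uniformly, of that of $(S_\ell,\ip{w^1}{G^\mu},\dots,\ip{w^k}{G^\mu})$. All second moments are bounded, so the laws form a tight family. L\'evy's continuity theorem, applied along subsequences, gives the required uniform convergence.
\end{proof}

\section{Uniform bounds on the cross-talk noise}\label{app:B}

For a tuple $z=(z^1,\dots,z^P)$ of vectors in $\R^N$, put
\[
Y^\nu(z)=\sum_{i_1,\dots,i_P\ \mathrm{distinct}}\ \prod_{l=1}^Pz^l_{i_l}\eta^\nu_{i_l}.
\]
This form is symmetric and multilinear in the $z^l$. It is centered, and Cauchy--Schwarz gives $\E Y^\nu(z)^2\le P!\prod_l|z^l|^2$. It represents the Hebbian field through
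\begin{equation}\label{eq:rep}
\sum_ix_iF_i(\sigma)=\frac1{d!\,D}\sum_\nu Y^\nu(x,\hat\sigma,\dots,\hat\sigma),\qquad d!\,D\sim N^d .
\end{equation}
An event is \emph{negligible} if its probability decays faster than every power of $N$.

\begin{lemma}\label{lem:cross}
Fix $M<\infty$ and an index $\mu$. Let $\mathcal Z$ be a set, determined by $\xi^\mu$, of at most $e^{MN}$ tuples with entries in $[-M,M]$. Suppose that $\E[Y^\nu(z)^2\mid\xi^\mu]\le\Sigma^2$ for $z\in\mathcal Z$ and $\nu\ne\mu$. Outside a negligible event, all $z\in\mathcal Z$ satisfy
\[
\Big|\sum_{\nu\ne\mu}Y^\nu(z)\Big|\le\sqrt{2K\Sigma^2\log|\mathcal Z|}+N^{P/2}\prod_l|z^l|+o(N^P).
\]
The middle term may be omitted if one of the $z^l$ equals $\hat\xi^\mu$.
\end{lemma}

\begin{proof}
We may assume $\Sigma^2=O(N^P)$. Put $\omega=1/(4P)$, $t=N^{1/2+\omega}$ and $L_l^\nu=\ip{z^l}{\eta^\nu}$. Let $\bar L^\nu=\max\{t,|L_1^\nu|,\dots,|L_P^\nu|\}$. Remove the condition of distinct indices by inclusion--exclusion. Each block of two or more coinciding indices contributes a factor $O(N)$, so
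\begin{equation}\label{eq:ie}
\Big|Y^\nu(z)-\prod_lL_l^\nu\Big|\le CN(\bar L^\nu)^{P-2}\le CN^{-2\omega}(\bar L^\nu)^P .
\end{equation}
Call $\nu$ \emph{condensed} for $z$ if $\bar L^\nu>t$.

\emph{Non-condensed patterns.} Given $\xi^\mu$, the variables $Y^\nu(z)\mathbf 1\{\bar L^\nu=t\}$ are independent, are bounded by $Ct^P$, and have variance at most $\Sigma^2$. By Hoeffding's inequality, condensation of a given $\nu$ for a given $z$ is negligible, so their means are smaller than any power of $N$. Apply Bernstein's inequality with exponent $\log|\mathcal Z|+\sqrt N$, and take a union bound over $\mathcal Z$. The sums are at most
\[
\sqrt{2K\Sigma^2\log|\mathcal Z|}+O(N^{P-1/4})+O(N^{P/2+5/4}).
\]
Both error terms are $o(N^P)$, because $P\ge3$.

\emph{Condensed patterns.} An $N\times k$ matrix with independent, bounded, standardized entries has norm at most $\sqrt N+C(\sqrt k+x)$, except with probability $2e^{-x^2}$ \cite{Ver}. Take $x^2=N^{1-\omega/2}$ and a union bound over sets of patterns. Outside a negligible event, every set $\mathcal C$ of at most $N^{1-\omega}$ patterns satisfies
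\begin{equation}\label{eq:rip}
\sum_{\nu\in\mathcal C}\ip u{\eta^\nu}^2\le(1+o(1))N|u|^2\qquad\text{for all }u\in\R^N .
\end{equation}
Since $N^{1-\omega}t^2\gg N^2$, this forces the set $\mathcal C$ of condensed patterns to have fewer than $N^{1-\omega}$ elements, for every $z$. Hence $\sum_{\mathcal C}(\bar L^\nu)^P=O(N^P)$, and the errors in \eqref{eq:ie} sum to $o(N^P)$. By H\"older's inequality and \eqref{eq:rip},
\[
\sum_{\nu\in\mathcal C}\prod_l|L_l^\nu|\le\prod_l\Big(\sum_{\nu\in\mathcal C}(L_l^\nu)^2\Big)^{1/2}\le N^{P/2}\prod_l|z^l|+o(N^P).
\]
Finally, suppose that $z^l=\hat\xi^\mu$. Outside a negligible event, $|L_l^\nu|\le t$ for all $\nu\ne\mu$. Treating the other $P-1\ge2$ factors as above bounds the sum by $O(tN^{P-1})=o(N^P)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unif}]
Outside a negligible event, every pattern has $(1+o(1))fN$ active sites. Then $|\hat\xi^\mu|^2=(1+o(1))vN$ and $\ip{\hat\xi^\mu}{\eta^\mu}=(1+o(1))N$. We apply Lemma \ref{lem:cross} polynomially many times, and use the identity $2\alpha v^d\log(1/f)=A/f$.

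(a) We bound $\sum_ix_i(F_i(\sigma)-F_i(\xi^\mu))$ for all $x\in\{0,\pm1\}^N$ with at most $R$ nonzero entries. Put $u=\hat\sigma-\hat\xi^\mu$. Then
\[
|u|^2\le R\Delta^2\le2\varepsilon N,\qquad|\ip u{\eta^\mu}|\le R\Delta\eta_+\le\varepsilon N,\qquad|\ip x{\eta^\mu}|\le R/\sqrt f .
\]
By \eqref{eq:rep} and the first inequality in \eqref{eq:ie}, the term $\nu=\mu$ contributes at most $C_P\varepsilon R/\sqrt f+o(N)$.

For $\nu\ne\mu$, expand $\hat\sigma=\hat\xi^\mu+u$. The difference is a sum of forms $Y^\nu(x,u,\dots,u,\hat\xi^\mu,\dots,\hat\xi^\mu)$, each with at least one copy of $u$. Since $f\le\varepsilon\le1/2$ and $v\ge1$, for each form we may take
\[
\Sigma^2\le C_P\,R\,\varepsilon v^dN^d,\qquad\log|\mathcal Z|\le C_PR\log(1/f).
\]
After division by $d!\,D$, the first term of Lemma \ref{lem:cross} is at most $C_PR\sqrt{\varepsilon A/f}$. The middle term occurs only for the form with $d$ copies of $u$. It contributes at most
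\[
(1+o(1))\sqrt{NR}\,(2\varepsilon)^{d/2}\le C_P\sqrt\varepsilon\,R/\sqrt f,
\]
because $d\ge2$. This proves (a).

(b) Take $x=\mathbf 1_T$ and $\sigma=\xi^\mu$ in \eqref{eq:rep}, with $|T|=k$. The term $\nu=\mu$ equals $\sum_{i\in T}\eta_i^\mu+o(N)$. For $\nu\ne\mu$, orthonormality of the monomials and the bound $(\hat\xi_i^\mu)^2\le v/f$ give
\[
\E[(Y^\nu)^2\mid\xi^\mu]\le d!\,|\hat\xi^\mu|^{2d}\Big(k+\frac{d\,(\sum_{i\in T}|\hat\xi_i^\mu|)^2}{|\hat\xi^\mu|^2}\Big)\le(1+o(1))\,d!\,(vN)^d\,k\,(1+d\varepsilon).
\]
Lemma \ref{lem:cross}, without its middle term, bounds the remaining contribution by
\[
\sqrt{\frac{A(1+d\varepsilon)}{f}}\ \sqrt{\frac{k\log|\mathcal Z|}{\log(1/f)}}+o(N).
\]
For sets of $k$ active sites, $k\log|\mathcal Z|\le(fN)^2$. For sets of $k$ inactive sites,
\[
k\log|\mathcal Z|\le k^2\log(eN/k)\le k^2\log(1/f)+(fN)^2,
\]
since $t^2\log(e/t)\le1$ on $(0,1]$. This proves (b).
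\end{proof}

\end{document}
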